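\documentclass[reprint,amsmath,amssymb]{revtex4-2}

\newcommand{\rb}{\mathbf{r}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Gop}{\mathsf{G}}
\newcommand{\Top}{\mathsf{T}}
\newcommand{\Fop}{\mathsf{F}}
\newcommand{\Kop}{\mathsf{K}}
\newcommand{\JM}{\mathcal{J}^{(M)}}
\newcommand{\JS}{\mathcal{J}^{(S)}}
\newcommand{\Jv}{\mathcal{J}_{vac}}
\newcommand{\Je}{\mathcal{J}_{eff}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Spectral densities of an absorbing dielectric object\\
from the dyadic Green function at the emitter position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the modified Langevin noise formalism, a quantum emitter near an absorbing dielectric object is coupled to a medium-assisted and a scattering-assisted reservoir. The value of the dyadic Green function at the emitter position gives the sum of their spectral densities. Out of equilibrium each of them is needed, and so far they have been obtained from the field over the object or at infinity. We show that both are given by a closed matrix formula in the derivatives of the Green function at the emitter position. The formula holds for objects of arbitrary shape with a connected exterior, and contains neither their geometry nor their permittivity. It yields the effective spectral density for any pair of reservoir temperatures. Its error decreases exponentially with the order of the derivatives, and no method can converge faster than exponentially over the class of media considered. We then prove that no finite order is sufficient. For every $N$ we construct two causal and passive spheres, arbitrarily close to a homogeneous Drude or Debye sphere, whose Green functions agree at the emitter up to derivatives of order $N$ at all frequencies, while their medium-assisted spectral densities differ.
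\end{abstract}

\maketitle

\section{Introduction}

Nanophotonic structures make it possible to tailor the exchange of energy between a quantum emitter and light, from the weak to the ultrastrong coupling regime (e.g. \cite{kockum,tudela}). These structures absorb, and their temperature often differs from that of the radiation falling on them (e.g. \cite{bellomo}). The emitter is then exposed to two sources of noise, and its evolution depends on how its coupling is shared between them.

Macroscopic quantum electrodynamics describes absorbing media through noise polarization currents (e.g. \cite{gruner,scheel}). For bodies of finite size, the \textit{modified Langevin noise} formalism also retains the fluctuations that arrive from infinity and are scattered by the body (e.g. \cite{distefano,drezet,na,ciattoni24}), and it follows from canonical quantization \cite{ciattoni26}. The emitter thus interacts with a medium-assisted reservoir, of spectral density $\JM$, and with a scattering-assisted reservoir, of spectral density $\JS$. The sum $\JM+\JS$ is set by the imaginary part of the dyadic Green function at the emitter position.

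Miano, Cangemi, and Forestiere \cite{source}, using the method of Ref.~\cite{tamascelli}, showed that two such reservoirs at different temperatures act as one reservoir in the vacuum state, with an effective spectral density $\Je$ that involves $\JM$ and $\JS$ separately. They evaluated these functions for a homogeneous sphere from Mie theory \cite{kim}, and stated that the Green function at the emitter position does not determine them. The extension to several emitters and other shapes \cite{multi} makes the same statement, and expresses the spectral densities through the field over the object or at infinity. Measurements that separate radiative from nonradiative decay likewise rely on the light collected in the far field \cite{cao}. To our knowledge, no local expression for $\JM$ or $\JS$ is available, and no two objects have been exhibited that have the same Green function at the emitter at all frequencies but different $\JM$.

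In this paper, we settle both points. First, we express $\JM$, $\JS$, and $\Je$ for an absorbing object of arbitrary shape through the derivatives of the Green function at the emitter position alone. That the full Taylor series fixes the field in the connected exterior is a consequence of analytic continuation. What we add is a closed formula that needs no knowledge of where the object is, together with its rate of convergence, its stability, and a lower bound of the same exponential form. Second, we show that derivatives up to any finite order are insufficient, even when they are known at every frequency and the object is a sphere.

Several tools come from inverse scattering. Sources that produce no field on one region and a prescribed field elsewhere are used in active cloaking and field synthesis, where the region is known \cite{vasquez,egarguin}. We quantify them by duality and propagation of smallness, as in Ref.~\cite{ruland}. Controlling an incident field with a quadratic form built from the data is the idea of the generalized linear sampling method \cite{audibert}. Perturbations invisible to finitely many measurements at a fixed frequency were constructed in Ref.~\cite{bonnet}. To treat all frequencies at once while preserving causality, we use the substitution behind Tougeron's implicit function theorem \cite{tougeron}.

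Section II recalls the formalism and expands the Green function about the emitter. Section III gives the local formula, the effective spectral density, and the error bounds. Section IV treats the dielectric sphere, and Section V contains our conclusions. The derivations are collected in the Appendices.

\section{Electromagnetic environment}

The emitter lies in vacuum at $\rb_a$. Its dipole operator is $\hat\mu\mathbf u$, where $\mathbf u$ is a real unit vector, and its transition moment is $\mu$. The Hamiltonian reads
\begin{equation}
\hat H=\hat H_A+\hat H_E-\hat\mu\,\mathbf u\cdot\int_0^\infty d\omega\,[\hat{\Eb}_\omega(\rb_a)+h.c.],
\end{equation}
with $\hat H_A$ and $\hat H_E$ the bare Hamiltonians of the emitter and of the environment. The dielectric fills a bounded open set $V$. Until Section IV we work at one frequency $\omega>0$, and write $k=\omega/c$ and $\chi=\varepsilon_\omega-1$. We call the object \textit{admissible} if:
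\begin{itemize}
\item[(i)] the vacuum region $\Omega=\mathbb R^3\setminus\overline V$ is connected, and contains the closed ball $B_\rho$ of radius $\rho$ centered at $\rb_a$;
\item[(ii)] $\chi$ is bounded and $\im\chi\ge\chi_{\min}>0$ in $V$.
\end{itemize}
No smoothness is required, and $V$ may consist of several bodies. We use $\chi$ only as a bounded complex symmetric operator on the square-integrable vector fields $L^2(V)$. The admissible class therefore includes reciprocal anisotropic and spatially dispersive media, for which $\JM$ and $\JS$ are defined by the absorbed and the radiated power.

\subsection{Modified Langevin noise formalism}

Let $\mathcal G_\omega$ be the dyadic Green function in the presence of the object. The field operator is $\hat{\Eb}_\omega=\hat{\Eb}^{(M)}_\omega+\hat{\Eb}^{(S)}_\omega$, with \cite{ciattoni24,source}
\begin{align}
\hat{\Eb}^{(M)}_\omega(\rb)&=ik^2\sqrt{\frac{\hbar}{\pi\varepsilon_0}}\int_V d^3\rb'\,
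\mathcal G_\omega(\rb,\rb')\sqrt{\im\chi}\;\hat{\mathbf f}_\omega(\rb'),\label{eq:EM}\\
\hat{\Eb}^{(S)}_\omega(\rb)&=\sqrt{\frac{\hbar k^3}{16\pi^3\varepsilon_0}}\oint do_{\mathbf n}\sum_\nu
\mathbf F_{\omega\mathbf n\nu}(\rb)\,\hat g_{\omega\mathbf n\nu}.\label{eq:ES}
\end{align}
Here $\hat{\mathbf f}_\omega$ and $\hat g_{\omega\mathbf n\nu}$ are independent bosonic operators, and $\mathbf F_{\omega\mathbf n\nu}$ is the total field excited by a unit plane wave of direction $\mathbf n$ and polarization $\nu$. The spectral densities are defined, for $X=M,S$, by
\begin{equation}
\frac{\mu^2}{\hbar^2}\big[\mathbf u\cdot\hat{\Eb}^{(X)}_\omega(\rb_a),\mathbf u\cdot\hat{\Eb}^{(X)\dagger}_{\omega'}(\rb_a)\big]
=\mathcal J^{(X)}(\omega)\,\delta(\omega-\omega').
\label{eq:defJ}
\end{equation}
They obey
\begin{equation}
\JM+\JS=\frac{\mu^2k^2}{\pi\hbar\varepsilon_0}\,\mathbf u\cdot\im\mathcal G_\omega(\rb_a,\rb_a)\cdot\mathbf u .
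\label{eq:sum}
\end{equation}
Without the object, this sum equals $\Jv=\mu^2k^3/(6\pi^2\hbar\varepsilon_0)$.

\subsection{Multipole expansion about the emitter}

We denote by $\vb_\alpha$ the real regular vector spherical waves centered at $\rb_a$, and by $\wb_\alpha$ the outgoing ones. The index $\alpha$ collects the type (electric or magnetic), the order $n_\alpha\ge1$, and the azimuthal index. We normalize them so that the vacuum Green function satisfies \cite{kristensson}
\begin{equation}
\begin{aligned}
k^2\mathcal G^{0}_\omega(\rb,\rb')&=i\sum_\alpha\wb_\alpha(\rb)\vb_\alpha(\rb'),\\
k^2\im\mathcal G^{0}_\omega(\rb,\rb')&=\sum_\alpha\vb_\alpha(\rb)\vb_\alpha(\rb'),
\end{aligned}
\label{eq:G0}
\end{equation}
the first line holding for $|\rb-\rb_a|>|\rb'-\rb_a|$. Note that $\wb_\alpha^*=2\vb_\alpha-\wb_\alpha$.

A source-free field near $\rb_a$ has the expansion $\Eb=\sum_\alpha(D_\alpha\Eb)\vb_\alpha$. The coefficient $D_\alpha\Eb$ is a real linear combination of derivatives of $\Eb$ at $\rb_a$ of order at most $n_\alpha$: it is read from the Taylor term of degree $n_\alpha$ of $(\rb-\rb_a)\cdot\Eb$ or of $(\rb-\rb_a)\cdot\nabla\times\Eb$. For the scattered Green function $\mathcal G^{s}_\omega=\mathcal G_\omega-\mathcal G^0_\omega$ we define
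\begin{equation}
R_{\alpha\beta}=k^2D_\alpha D'_\beta\,\mathcal G^{s}_\omega,\qquad
W_{\alpha\beta}=\delta_{\alpha\beta}+\im R_{\alpha\beta},
\label{eq:RW}
\end{equation}
where $D'_\beta$ acts on the second argument. Both matrices are symmetric. Their blocks $R_N$ and $W_N$ with $n_\alpha,n_\beta\le N$ have size $2N(N+2)$, and involve only derivatives of order at most $N$ in each argument at $(\rb_a,\rb_a)$.

Let $X_N$ be the space of coefficient vectors $x$ with $x_\alpha=0$ for $n_\alpha>N$, and $\Pi_N$ the projector onto it. A vector $x\in X_N$ describes a point multipole source whose vacuum field is
\begin{equation}
\eb_x=i\sum_\alpha x_\alpha\wb_\alpha .
\end{equation}
The field that the object sends back to the emitter has coefficients $Rx$. Let $\Eb_x$ be the total field in $V$, let $\mb_x=\sqrt{\im\chi}\,\Eb_x$, and write the total field far from the object as $i\sum_\alpha s_{x,\alpha}\wb_\alpha$. In Appendix~\ref{app:A} we obtain the power balance
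\begin{equation}
x^\dagger Wx=\|\mb_x\|^2+\|s_x\|^2,
\label{eq:balance}
\end{equation}
with the norms of $L^2(V)$ and $\ell^2$, and the operator identity
\begin{multline}
\sum_\alpha x_\alpha D_\alpha\hat{\Eb}_\omega=\sqrt{\frac{\hbar}{\pi\varepsilon_0}}\\
\times\Big[i\int_Vd^3\rb\;\mb_x\cdot\hat{\mathbf f}_\omega+\sum_\alpha s_{x,\alpha}\,\hat g_{\omega\alpha}\Big].
\label{eq:operator}
\end{multline}
The operator $\hat g_{\omega\alpha}$ annihilates the scattering mode with incident wave $\vb_\alpha$.

The dipole of the emitter corresponds to the real unit vector $p\in X_1$ with components $p_\alpha=\sqrt{6\pi/k^3}\,\mathbf u\cdot\vb_\alpha(\rb_a)$. Equations \eqref{eq:defJ} and \eqref{eq:operator} then give
\begin{equation}
\JM=\Jv\|\mb_p\|^2,\qquad \JS=\Jv\|s_p\|^2 .
\label{eq:Jms}
\end{equation}
Their sum is $\Jv\,p^TWp$, in agreement with Eq.~\eqref{eq:sum}.

\section{Spectral densities}

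\subsection{Medium- and scattering-assisted spectral densities}

A source that produces no field on the object radiates as it would in vacuum, and receives nothing back. The second property can be checked from $R$. We therefore look for the source that is closest to the dipole, in the sense of the emitted power, among those with a weak returning field. For integers $N,L\ge1$ we minimize over $x\in X_N$
\begin{equation}
Q(x)=(p-x)^\dagger W_N(p-x)+L!\,\|\Lambda_N^{1/2}R_Nx\|^2 .
\label{eq:Q}
\end{equation}
The diagonal matrix $\Lambda_N$ has the entries $b_\alpha=\int_{B_\rho}|\vb_\alpha|^2d^3\rb$, which do not depend on the object. Since $W_N$ is positive definite (Appendix~\ref{app:A}), the minimizer is
\begin{equation}
x_{N,L}=\big(W_N+L!\,R_N^\dagger\Lambda_NR_N\big)^{-1}W_N\,p .
\label{eq:x}
\end{equation}
Our main result, proved in Appendices~\ref{app:B} and \ref{app:C}, is the following.

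\textit{For every admissible object there are constants $C,\kappa>0$ and $0<\sigma<1$ such that}
\begin{equation}
\|s_p-\Pi_Lx_{N,L}\|\le C\,(L!)^{-\sigma/2}
\label{eq:main}
\end{equation}
\textit{whenever $N\ge\kappa\ln L!$. Moreover, as $L\to\infty$ under this condition, $x=x_{N,L}$ satisfies}
\begin{equation}
\|\mb_x\|\to0,\qquad\|s_x-s_p\|\to0 .
\label{eq:strong}
\end{equation}
\textit{The constants $\kappa$ and $\sigma$ depend only on $V$, $\rb_a$, $\rho$, and $k$, while $C$ depends also on $\|\chi\|$ and $\chi_{\min}$.}

The choice $N=L^2$ meets the condition for large $L$, whatever the object. Hence
\begin{equation}
\begin{aligned}
\JS&=\Jv\lim_{L\to\infty}\|\Pi_Lx_{L^2,L}\|^2,\\
\JM&=\Jv\,p^TWp-\JS .
\end{aligned}
\label{eq:local}
\end{equation}
This is the relation that complements Eq.~\eqref{eq:sum}. Besides the derivatives of $\mathcal G^s_\omega$ at the emitter, its only input is the radius $\rho$ of an empty ball, which may be taken as small as one wishes.

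By Eqs.~\eqref{eq:balance} and \eqref{eq:strong}, we also have
\begin{equation}
\JM=\Jv\lim_{L\to\infty}(p-x)^\dagger W(p-x),\quad x=x_{L^2,L}.
\end{equation}
A penalized minimization of this kind is the one by which Ando \cite{ando} defined the absolutely continuous part of a positive operator with respect to another. Here it selects the medium-assisted part of $\im\mathcal G_\omega$.

The separation holds for the field operators as well. From Eqs.~\eqref{eq:operator} and \eqref{eq:strong},
\begin{equation}
\mathbf u\cdot\hat{\Eb}^{(S)}_\omega(\rb_a)=\sqrt{\frac{k^3}{6\pi}}\lim_{L\to\infty}\sum_\alpha(x_{L^2,L})_\alpha D_\alpha\hat{\Eb}_\omega ,
\label{eq:filter}
\end{equation}
where the coefficients of $\hat{\mathbf f}_\omega$ and $\hat g_{\omega\alpha}$ converge in norm. The bright mode of each reservoir is thus a limit of derivatives of the \textit{total} field at the emitter. No assumption on the quantum state enters this relation.

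\subsection{Effective spectral density}

Let the reservoirs start in thermal states at temperatures $T_M$ and $T_S$, uncorrelated with each other and with the emitter, and let $\bar n_M(\omega)$ and $\bar n_S(\omega)$ be their Bose occupations. The equivalent reservoir of Ref.~\cite{source} has, for $\omega>0$,
\begin{equation}
\begin{aligned}
\Je(\omega)&=(1+\bar n_M)\JM+(1+\bar n_S)\JS,\\
\Je(-\omega)&=\bar n_M\JM+\bar n_S\JS .
\end{aligned}
\label{eq:Jeff}
\end{equation}
Inserting Eq.~\eqref{eq:local} at each frequency, we find
\begin{multline}
\frac{\Je(\pm\omega)}{\Jv(\omega)}=\Big(\bar n_M+\frac{1\pm1}{2}\Big)p^TWp\\
+(\bar n_S-\bar n_M)\lim_{L\to\infty}\|\Pi_Lx_{L^2,L}\|^2 .
\label{eq:Jefflocal}
\end{multline}
The first term is the equilibrium result at temperature $T_M$, and the second is the whole nonequilibrium correction. For a given frequency cutoff, $\Je$ fixes the influence of the environment on the emitter at any coupling strength \cite{source}. That influence is therefore determined by local data on the Green function.

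Equation \eqref{eq:main} recovers the entire vector $s_p$, and not only its norm, which gives two extensions. If the incident radiation is in an anisotropic Gaussian state with $\langle\hat g^\dagger_{\omega\alpha}\hat g_{\omega'\beta}\rangle=\mathcal N_{\alpha\beta}\delta(\omega-\omega')$, bounded $\mathcal N$, and no mean field or anomalous correlations, then $\bar n_S\JS$ in Eq.~\eqref{eq:Jeff} is replaced by $\Jv\,s_p^\dagger\mathcal Ns_p$. For several emitters, the scattering-assisted spectral density matrix of Ref.~\cite{multi} is the Gram matrix of their far-field patterns referred to a common origin. Each pattern follows from Eq.~\eqref{eq:main} at the position of its own emitter.

\subsection{Rate of convergence and stability}
\label{sec:rate}

For given $N$, let $L$ be the largest integer with $\kappa\ln L!\le N$. Then $L!>e^{N/\kappa}/(L+1)$, and $L$ grows at most linearly with $N$. Equation \eqref{eq:main} gives, for any fixed $\gamma<\sigma/(2\kappa)$,
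\begin{equation}
\Big|\frac{\JS}{\Jv}-\|\Pi_Lx_{N,L}\|^2\Big|\le Ce^{-\gamma N}.
\label{eq:exp}
\end{equation}
The exponent does not depend on the material, and the bound holds for objects with edges and corners. Two further properties are proved in Appendix~\ref{app:D}.

\textit{If $k^2\mathcal G^s_\omega$ is known up to a small error $\delta$ in $L^2(B_\rho\times B_\rho)$, then a suitable $N$ proportional to $\ln(1/\delta)$ gives $\JS/\Jv$ with error at most $C\delta^{\gamma_1}$, for some $\gamma_1>0$.}

\textit{For every admissible object there is $\gamma_2>0$ with the following property. For every small $\delta>0$ and infinitely many $N$, an admissible spatially dispersive object with $\|\chi'-\chi\|\le C\delta$ has the same matrix $R_N$, and a value of $\JS/\Jv$ larger by at least $\delta e^{-\gamma_2N}$.}

Thus no function of $R_N$ approximates $\JS$ faster than exponentially, uniformly over the admissible objects near a given one. Equation \eqref{eq:exp} is optimal up to the value of the exponent.

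\section{Dielectric sphere}

The lower bound above concerns one frequency and spatially dispersive media. It leaves open the possibility that, for ordinary dielectrics, causality links different frequencies strongly enough to make a finite number of derivatives sufficient. We now exclude this for a sphere of radius $a$, with the emitter at a distance $d>a$ from its center.

\subsection{Perturbed Drude and Debye spheres}

We describe the material by the normalized resistivity $Z=i/(\omega\chi)$. The Drude susceptibility $-\omega_p^2/(\omega^2+i\nu\omega)$ and the Debye susceptibility $\chi_0/(1-i\tau\omega)$, with positive parameters, correspond to
\begin{equation}
Z_0(\omega)=\begin{cases}(\nu-i\omega)/\omega_p^2&\text{Drude,}\\ (\tau+i/\omega)/\chi_0&\text{Debye.}\end{cases}
\end{equation}
On $\mathbb H=\{\omega:\im\omega\ge0,\ \omega\ne0\}$ we have $\re Z_0\ge Z_{\min}>0$, with $Z_{\min}=\nu/\omega_p^2$ or $\tau/\chi_0$. We consider spheres with
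\begin{equation}
Z(\rb,\omega)=Z_0(\omega)+\sum_{j=1}^{I}z_j(\omega)\varphi_j(\rb).
\label{eq:Z}
\end{equation}
The profiles $\varphi_j$ are real and bounded. The functions $z_j$ are bounded and holomorphic on $\mathbb H$, and satisfy $z_j(-\omega^*)=z_j(\omega)^*$.

If $|Z-Z_0|\le Z_{\min}/2$, the susceptibility $\chi=i/(\omega Z)$ is holomorphic in the upper half-plane, tends to zero at infinity, and obeys the reality condition. For $\omega>0$ it has $\im\chi=\re Z/(\omega|Z|^2)>0$. The sphere is then isotropic, local, causal, and passive, and it is admissible at every positive frequency. The relative change of $\chi$ is at most $2|Z-Z_0|/Z_{\min}$.

\subsection{Spheres with the same Green function at the emitter}

The following statement is proved in Appendix~\ref{app:E}.

\textit{For every $N\ge0$ and $\delta>0$ there are two spheres of the form \eqref{eq:Z}, with $|Z-Z_0|\le\delta$ everywhere, such that}
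\begin{equation}
\partial_{\rb}^{\,\mathbf l}\partial_{\rb'}^{\,\mathbf l'}\mathcal G^{s}_\omega(\rb_a,\rb_a),\qquad|\mathbf l|,|\mathbf l'|\le N,
\label{eq:jets}
\end{equation}
\textit{are the same for both spheres at all $\omega\in\mathbb H$. Their medium-assisted spectral densities, and hence their scattering-assisted ones, differ at all $\omega>0$ outside a discrete set.}

The mechanism is as follows. At each frequency, the quantities \eqref{eq:jets} are finitely many holomorphic functions of $z=(z_1,\dots,z_I)$. For large $I$ they are constant along a complex curve, and $\JS$, being the squared norm of a nonconstant holomorphic vector, cannot be constant on that curve. The difficulty is to choose the curve holomorphically and boundedly in $\omega$, although the Jacobian of the constraints may vanish at some frequencies and decays at infinity.

For $T_M=T_S$ the two spheres have the same $\Je$, and an emitter cannot tell them apart at any temperature or coupling strength. For $T_M\ne T_S$, Eq.~\eqref{eq:Jeff} gives
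\begin{equation}
\Delta\Je(\pm\omega)=(\bar n_S-\bar n_M)\,\Delta\JS(\omega),
\end{equation}
where $\Delta$ denotes the difference between the spheres. In particular, the Born--Markov rates $2\pi\Je(\pm\omega_a)$ of a two-level emitter differ for all transition frequencies $\omega_a$ outside a discrete set. The case $N=0$ proves the insufficiency stated in Refs.~\cite{source,multi}. The general case shows that the limit in Eq.~\eqref{eq:Jefflocal} cannot be replaced by any expression containing finitely many derivatives.

\section{Conclusions and outlook}

We have identified the local information on the dyadic Green function that an emitter out of equilibrium requires. All derivatives at the emitter position, at one frequency, determine $\JM$, $\JS$, and $\Je$ at that frequency through Eq.~\eqref{eq:x}, for any admissible object. Derivatives up to a finite order $N$ determine them to exponential accuracy in $N$. They do not determine them exactly, even for a sphere and even if they are known over the whole spectrum.

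The results have limits. The object must absorb throughout its volume, and the emitter must not be sealed in a cavity. The exponents are not computed, and they may be small. The quantitative lower bound uses spatially dispersive media, whereas for local media we prove only that a difference exists. We have made no numerical test of Eq.~\eqref{eq:x}. Natural next steps are to evaluate the exponents for the sphere, and to find how large a difference in $\JM$ is compatible with identical Green functions at the emitter.

\appendix

\section{Integral representation and power balance}
\label{app:A}

In the Appendices, $C$ denotes a constant that may change from line to line and does not depend on $N$ or $L$. A dot denotes the bilinear product, $\langle\cdot,\cdot\rangle$ is antilinear in its first argument, and integrals without limits run over $V$.

Let $\Gop\Pb=k^2\int\mathcal G^0_\omega\Pb$ be the field of a polarization $\Pb\in L^2(V)$. Restricted to $V$, $\Gop$ is a bounded complex symmetric operator. We set
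\begin{equation}
(\Fop\Pb)_\alpha=\int\vb_\alpha\cdot\Pb,\qquad(\Kop\Pb)_\alpha=i\int\wb_\alpha\cdot\Pb .
\end{equation}
By Eq.~\eqref{eq:G0}, $\Gop\Pb=i\sum_\alpha(\Fop\Pb)_\alpha\wb_\alpha$ outside any ball about $\rb_a$ that contains $\overline V$, and $\Gop\Pb=\sum_\alpha(\Kop\Pb)_\alpha\vb_\alpha$ in $B_\rho$. Furthermore, $\im\Gop=\Fop^\dagger\Fop\ge0$.

An incident field $\eb$ produces the total field $\Eb=\eb+\Gop\Pb$, with $\Pb=\chi\Eb$. Since
\begin{equation}
\im(\Gop-\chi^{-1})\ge(\chi^{-1})^\dagger(\im\chi)\chi^{-1}\ge\chi_{\min}/\|\chi\|^2,
\end{equation}
the symmetric operator $\Top=(\chi^{-1}-\Gop)^{-1}$ is bounded, and $\Pb=\Top\eb$. The norms of $\eb$, $\Eb$, $\Pb$, and $\mb=\sqrt{\im\chi}\,\Eb$ in $L^2(V)$ are therefore equivalent. From $\eb=\Eb-\Gop\Pb$ we get
\begin{equation}
\im\langle\eb,\Pb\rangle=\|\mb\|^2+\|\Fop\Pb\|^2 .
\label{eq:optical}
\end{equation}
For the source $x$ we write $\Pb_x=\Top\eb_x$, so that
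\begin{equation}
Rx=\Kop\Pb_x,\qquad s_x=x+\Fop\Pb_x .
\label{eq:Rs}
\end{equation}

The relation $\wb_\alpha^*=2\vb_\alpha-\wb_\alpha$ gives
\begin{equation}
x^\dagger Rx=\langle\eb_x,\Pb_x\rangle+2i\,x^\dagger\Fop\Pb_x .
\end{equation}
Taking the imaginary part, using Eq.~\eqref{eq:optical}, and adding $\|x\|^2$ yields Eq.~\eqref{eq:balance}. With $\|x\|_W^2=x^\dagger Wx$, it follows that
\begin{equation}
\|\eb_x\|+\|\Pb_x\|+\|x\|\le C\|x\|_W ,
\label{eq:coercive}
\end{equation}
and $W_N$ is positive definite. The $\vb_\alpha$ are orthogonal on balls centered at $\rb_a$, so we also have
\begin{equation}
\|\Lambda_N^{1/2}R_Nx\|\le\|\Gop\Pb_x\|_{L^2(B_\rho)}\le C\|\Pb_x\| .
\label{eq:echo}
\end{equation}

To obtain Eq.~\eqref{eq:operator}, we apply $\sum_\alpha x_\alpha D_\alpha$ to Eq.~\eqref{eq:EM}; by reciprocity this turns $k^2\mathcal G_\omega$ into $\Eb_x$. Expanding the plane waves in Eq.~\eqref{eq:ES} in spherical waves gives
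\begin{equation}
\hat{\Eb}^{(S)}_\omega=\sqrt{\frac{\hbar}{\pi\varepsilon_0}}\sum_\beta(\vb_\beta+\Gop\Top\vb_\beta)\,\hat g_{\omega\beta}.
\end{equation}
The same functional maps the mode $\beta$ to $x_\beta+\int\eb_x\cdot\Top\vb_\beta$, which equals $s_{x,\beta}$ because $\Top$ is symmetric.

\section{Continuation and approximation estimates}
\label{app:B}

We fix a sphere $S$ centered at $\rb_a$ that strictly encloses $\overline V$, and write $\|\Ub\|_S=\max_S(|\Ub|+|\nabla\Ub|)$. For a coefficient vector $y$ we set $|y|_S=\|\sum_\alpha y_\alpha\wb_\alpha\|_S$. The large-order behavior of the spherical Bessel functions gives
\begin{equation}
\|\vb_\alpha\|_{L^2(V)}\le\frac{C^{n_\alpha}}{n_\alpha!},\qquad\|\wb_\alpha\|_S\le C^{n_\alpha}n_\alpha! .
\end{equation}
Since $s_p=p+\Fop\Pb_p$, and $|s_p|_S$ is the norm on $S$ of the total field of the dipole, we have
\begin{equation}
\begin{gathered}
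\|s_p-\Pi_Ls_p\|\le C(L!)^{-1/2},\qquad|s_p|_S\le C,\\
|y|_S\le C(L!)^2\|y\|\quad\text{for }y\in X_L .
\end{gathered}
\label{eq:bessel}
\end{equation}

\subsection{Propagation of smallness}

For $\Pb\in L^2(V)$ and $g\in\ell^2$, let
\begin{equation}
\Ub=\Gop\Pb+\sum_\alpha g_\alpha\vb_\alpha,\qquad A=\|\Pb\|+\|g\|,
\end{equation}
and $\eta^2=\sum_{n_\alpha\le N}b_\alpha|(\Kop\Pb+g)_\alpha|^2$. We claim that there are $\theta,\sigma\in(0,1)$, independent of $\chi$, such that
\begin{equation}
\|\Ub\|_S\le CA^{1-\sigma}(\eta+\theta^NA)^\sigma .
\label{eq:small}
\end{equation}

The Cartesian components of $\Ub$ solve the Helmholtz equation in $\Omega$. They are bounded by $CA$ on each compact subset of $\Omega$, because $\sum_\alpha|\vb_\alpha|^2=k^3/2\pi$. Choose $\rho'>\rho$ with $B_{\rho'}\subset\Omega$, and set $\theta=\rho/\rho'$. The large-order behavior of the Bessel functions gives $b_\alpha\le C\theta^{2n_\alpha}\int_{B_{\rho'}}|\vb_\alpha|^2$. Splitting the expansion of $\Ub$ at order $N$, we find
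\begin{equation}
\|\Ub\|_{L^2(B_\rho)}\le\eta+C\theta^NA .
\end{equation}

We now use the three-spheres inequality \cite{alessandrini}. For every sufficiently small $r$ there are $C$ and $\sigma_0\in(0,1)$ such that any solution $f$ of the Helmholtz equation in a ball of radius $4r$ satisfies
\begin{equation}
\|f\|_{3r}\le C\|f\|_{r}^{\sigma_0}\|f\|_{4r}^{1-\sigma_0},
\end{equation}
where $\|f\|_r$ is the $L^2$ norm on the concentric ball of radius $r$. Since $\Omega$ is connected, a path in $\Omega$ joins $\rb_a$ to $S$. We cover the path and $S$ by a finite chain of balls of small radius $r\le\rho$, starting at $\rb_a$. Consecutive centers are less than $2r$ apart, and the concentric closed balls of radius $4r$ lie in $\Omega$. Iterating the inequality along the chain, and then applying interior elliptic estimates, gives Eq.~\eqref{eq:small}.

The coefficients of $\Ub$ are extracted with the Lorentz pairing
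\begin{equation}
[\Ub,\Ub']=\oint_S d\mathbf S\cdot(\Ub\times\nabla\times\Ub'-\Ub'\times\nabla\times\Ub).
\label{eq:pairing}
\end{equation}
It vanishes for two regular or two outgoing waves. By Green's theorem and Eq.~\eqref{eq:G0}, $[\vb_\alpha,\wb_\beta]$ equals $\delta_{\alpha\beta}$ times a fixed constant of modulus $k^2$. Pairing $\Ub$ with $\sum_\alpha y_\alpha\vb_\alpha$ and with $\sum_\alpha y_\alpha\wb_\alpha$ gives, respectively,
\begin{equation}
\|\Fop\Pb\|\le C\|\Ub\|_S,\qquad|g\cdot y|\le C|y|_S\|\Ub\|_S .
\label{eq:extract}
\end{equation}

\subsection{Sources that do not illuminate the object}

Let $q=\theta^\sigma$, and let $y$ be either $s_p$ or a vector of finite order. We claim that for every $N$ there is $x'\in X_N$ with
\begin{equation}
\|\Pb_{x'}\|+\|s_{x'}-y\|\le Cq^N|y|_S .
\label{eq:runge}
\end{equation}

Consider, in $L^2(V)\oplus\ell^2$, the distance of $(0,y)$ from the subspace $\{(\eb_x,x):x\in X_N\}$. By duality it equals the supremum of $|g\cdot y|$ over the unit vectors $(\Pb,g)$ such that $\int\Pb\cdot\eb_x+g\cdot x=0$ for all $x\in X_N$. This condition says that $(\Kop\Pb+g)_\alpha=0$ for $n_\alpha\le N$, that is, $\eta=0$. Equations \eqref{eq:small} and \eqref{eq:extract} bound the supremum by $Cq^N|y|_S$. Hence some $x'\in X_N$ has $\|\eb_{x'}\|+\|x'-y\|\le Cq^N|y|_S$, and Eq.~\eqref{eq:runge} follows from Eq.~\eqref{eq:Rs}.

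\section{Convergence of the local formula}
\label{app:C}

We set $\lambda=L!$, $x=x_{N,L}$, and $\kappa=3/|\ln q|$. The condition $N\ge\kappa\ln L!$ then reads $q^N\le\lambda^{-3}$. By Eq.~\eqref{eq:balance},
\begin{equation}
Q(x)=\|\mb_p-\mb_x\|^2+\|s_p-s_x\|^2+\lambda\|\Lambda_N^{1/2}R_Nx\|^2 .
\end{equation}
Since $Q(x)\le Q(0)=p^TWp\le C$, we have
\begin{equation}
\|\Pb_x\|+\|s_p-s_x\|\le C,\quad\|\Lambda_N^{1/2}R_Nx\|\le C\lambda^{-1/2}.
\label{eq:apriori}
\end{equation}
Equations \eqref{eq:small} and \eqref{eq:extract}, with $\Pb=\Pb_x$ and $g=0$, then give
\begin{equation}
\|\Fop\Pb_x\|\le C(\lambda^{-\sigma/2}+q^N)\le C\lambda^{-\sigma/2}.
\label{eq:FP}
\end{equation}

Next we estimate $y=\Pi_L(s_p-s_x)$. Because $x$ minimizes $Q$, every $x'\in X_N$ satisfies
\begin{multline}
\langle\mb_{x'},\mb_p-\mb_x\rangle+\langle s_{x'},s_p-s_x\rangle\\
=\lambda\langle\Lambda_N^{1/2}R_Nx',\Lambda_N^{1/2}R_Nx\rangle .
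\label{eq:normal}
\end{multline}
We take for $x'$ the source of Eq.~\eqref{eq:runge} associated with $y$. By Eqs.~\eqref{eq:echo} and \eqref{eq:bessel}, the norms of $\mb_{x'}$, $s_{x'}-y$, and $\Lambda_N^{1/2}R_Nx'$ are all at most $Cq^N\lambda^2\|y\|$. Equations \eqref{eq:normal} and \eqref{eq:apriori} give
\begin{equation}
\|y\|^2=\langle y,s_p-s_x\rangle\le Cq^N\lambda^2(1+\lambda^{1/2})\|y\|,
\end{equation}
so that $\|y\|\le C\lambda^{-1/2}$. Finally,
\begin{equation}
s_p-\Pi_Lx=(s_p-\Pi_Ls_p)+y+\Pi_L\Fop\Pb_x .
\end{equation}
Each of the three terms is at most $C\lambda^{-\sigma/2}$ in norm, which proves Eq.~\eqref{eq:main}.

To prove Eq.~\eqref{eq:strong}, we first show that $\Pb_x\to0$ weakly as $L\to\infty$. The sequence is bounded; let $\Pb$ be a weak limit point. Equations \eqref{eq:apriori} and \eqref{eq:FP} imply $\Kop\Pb=0$ and $\Fop\Pb=0$. Since $\wb_\alpha^*=2\vb_\alpha-\wb_\alpha$, we obtain $\langle\wb_\alpha,\Pb\rangle=0$ for all $\alpha$. The field $\eb=\Top^{-1}\Pb$ is a weak limit of the $\eb_x$, and so lies in the closed span of the $\wb_\alpha$. Therefore $\langle\eb,\Pb\rangle=0$, and Eq.~\eqref{eq:optical} forces $\Pb=0$. In particular, $\langle\mb_p,\mb_x\rangle\to0$.

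Now let $x'$ be the source of Eq.~\eqref{eq:runge} with $y=s_p$. Then
\begin{equation}
Q(x)\le Q(x')\le\|\mb_p\|^2+C(q^N+\lambda q^{2N}).
\end{equation}
Expanding $\|\mb_p-\mb_x\|^2$ in $Q(x)$, we arrive at
\begin{equation}
\|\mb_x\|^2+\|s_p-s_x\|^2\le2\re\langle\mb_p,\mb_x\rangle+C\lambda^{-3},
\end{equation}
whose right-hand side tends to zero.

\section{Stability and lower bound}
\label{app:D}

Both statements of Section~\ref{sec:rate} use the following estimate. For every compact set $\mathcal K$ that does not contain $\rb_a$, there is $C_{\mathcal K}$ such that
\begin{equation}
\max_{\mathcal K}(|\eb_x|+|\nabla\eb_x|)\le C_{\mathcal K}^N\|\eb_x\|_{L^2(V)},\quad x\in X_N .
\label{eq:remez}
\end{equation}
In spherical coordinates about $\rb_a$, each Cartesian component of $e^{-ikr}\eb_x$ is a polynomial of degree at most $N+2$ in $1/r$, and a trigonometric polynomial of degree at most $N+1$ in each angle. By the Remez inequalities \cite{borwein}, an algebraic or trigonometric polynomial of degree $n\ge1$ is bounded on a fixed interval by $C^n$ times its $L^2$ norm on any other fixed interval. The open set $V$ contains a coordinate box. Applying this bound in each variable in turn, and using interior estimates for the gradient, gives Eq.~\eqref{eq:remez}.

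\subsection{Errors in the Green function}

An error $\delta$ in $L^2(B_\rho\times B_\rho)$ changes $R_N$ by a matrix $\mathcal E$ with $\sum b_\alpha b_\beta|\mathcal E_{\alpha\beta}|^2\le\delta^2$. We pair $\eb_x$ with $\vb_\alpha$ as in Eq.~\eqref{eq:pairing}, but on the sphere of radius $\rho/2$. There $\vb_\alpha$ and its gradient are bounded by $Cb_\alpha^{1/2}$, by interior estimates. With Eqs.~\eqref{eq:remez} and \eqref{eq:coercive}, this gives
\begin{equation}
\|\Lambda_N^{-1/2}x\|\le C^N\|x\|_W,\qquad x\in X_N .
\end{equation}
Consequently, $|x'^\dagger(\im\mathcal E)x|\le\delta C^{N}\|x'\|_W\|x\|_W$ and $\|\Lambda_N^{1/2}\mathcal Ex\|\le\delta C^N\|x\|_W$.

By Eqs.~\eqref{eq:coercive} and \eqref{eq:echo}, and since $L!\le e^{N/\kappa}$, there is $C_1>1$ such that both matrices in Eq.~\eqref{eq:x} change by at most $\delta C_1^N$, as forms in the norm $\|\cdot\|_W$, provided that $\delta C_1^N\le1/2$. The matrix to be inverted is bounded below by $W_N$. A Neumann series shows that $x_{N,L}$ changes by at most $C\delta C_1^N$ in the norm $\|\cdot\|_W$, and hence in $\ell^2$. The total error in $\JS/\Jv$ is at most $C(e^{-\gamma N}+\delta C_1^N)$. Taking for $N$ the integer part of $\ln(1/\delta)/(\gamma+\ln C_1)$ gives the first statement, with $\gamma_1=\gamma/(\gamma+\ln C_1)$.

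\subsection{Lower bound}

We note that $s_p\ne0$. Otherwise the total field of the dipole would vanish outside $S$, and by analyticity in all of $\Omega\setminus\{\rb_a\}$, contradicting its singularity at $\rb_a$.

Let $\vb=\sum_\alpha s_{p,\alpha}^*\vb_\alpha$, and let $d_N$ be its distance in $L^2(V)$ from $\{\eb_x:x\in X_N\}$, attained at $\eb^{(N)}$. Suppose that $d_N^{1/N}\to0$. Since $\|\eb^{(N+1)}-\eb^{(N)}\|\le2d_N$, Eq.~\eqref{eq:remez} shows that $\eb^{(N)}$ converges with its gradient on compact sets not containing $\rb_a$. The limit solves the Helmholtz equation and equals $\vb$ in $V$, hence everywhere. But $[\eb^{(N)},\wb_\alpha]=0$, so $[\vb,\wb_\alpha]=0$ for all $\alpha$, which means $s_p=0$. This contradiction shows that $d_N\ge e^{-\gamma_2N}$ for some $\gamma_2>0$ and infinitely many $N$.

For such $N$, duality provides a unit vector $\boldsymbol\psi\in L^2(V)$ with $\int\boldsymbol\psi\cdot\wb_\alpha=0$ for $n_\alpha\le N$, and $\langle s_p,\Fop\boldsymbol\psi\rangle=\int\boldsymbol\psi\cdot\vb=d_N$. With $\boldsymbol\phi=\eb_p^*/\|\eb_p\|^2$ we define the symmetric operator
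\begin{equation}
\Top'\eb=\Top\eb+\delta\Big(\boldsymbol\psi\int\boldsymbol\phi\cdot\eb+\boldsymbol\phi\int\boldsymbol\psi\cdot\eb\Big).
\end{equation}
For small $\delta$, uniformly in $N$, the susceptibility $\chi'=(\Top'^{-1}+\Gop)^{-1}$ exists, is symmetric, and lies within $C\delta$ of $\chi$. It is therefore admissible. The block $R_N$ is unchanged, because each added term contains a factor $\int\boldsymbol\psi\cdot\wb_\alpha$. The far field of the dipole becomes $s_p+\delta\Fop\boldsymbol\psi$, whose squared norm is at least $\|s_p\|^2+2\delta d_N$.

\section{Construction of the two spheres}
\label{app:E}

We measure frequencies in units of $c/a$. At first we treat $z\in\mathbb C^I$ in Eq.~\eqref{eq:Z} as a free parameter, in a polydisc on which $|Z-Z_0|\le\min(\delta,Z_{\min}/2)$.

\subsection{Bounds in the upper half-plane}

As an operator on $L^2(V)$, $\Gop$ is an entire function of $\omega$. For $\im\omega>0$ it is the restriction to $V$ of a Fourier multiplier, equal to $k^2/(|\mathbf k|^2-k^2)$ on transverse fields of wave vector $\mathbf k$ and to $-1$ on longitudinal fields. Both multipliers, divided by $\omega$, have a nonnegative imaginary part. Hence $\im(\Gop/\omega)\ge0$, and by continuity this holds on all of $\mathbb H$. It follows that
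\begin{equation}
\Top=\frac{i}{\omega}\mathsf Y,\quad\mathsf Y=\Big(Z-\frac{i\Gop}{\omega}\Big)^{-1},\quad\|\mathsf Y\|\le\frac{2}{Z_{\min}} .
\end{equation}

Each Cartesian entry of \eqref{eq:jets} has the form $k^{-2}\int\eb\cdot\Top\eb'$, where $\eb$ and $\eb'$ are derivatives of columns of $k^2\mathcal G^0_\omega$ with respect to the source point. These fields are entire in $\omega$, and are bounded in $V$ by $C(1+|\omega|)^{N+2}$ on $\mathbb H$; here constants may depend on $N$. We collect the numbers
\begin{equation}
(1-i\omega)^{-2N-4}\int\eb\cdot\mathsf Y\eb'
\end{equation}
in a vector $\Psi(\omega,z)$. It is holomorphic and bounded on the product of $\mathbb H$ and the polydisc, and $\Psi(-\omega^*,z^*)=\Psi(\omega,z)^*$. By Cauchy's estimates, its $z$ derivatives are bounded on a smaller polydisc, uniformly in $\omega$. Two spheres have the same quantities \eqref{eq:jets} exactly when they have the same $\Psi$. We take $I$ larger than the number of components of $\Psi$.

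\subsection{Choice of the profiles}

Fix $\omega_1>0$ and consider the homogeneous sphere. A perturbation $\varphi$ of $Z$ changes $\Top$ by $i\omega_1\Top\varphi\Top$ to first order. For $y\in\ell^2$, the change of $y\cdot s_p$ is therefore
\begin{equation}
i\omega_1\chi^2\int\varphi\;\Eb[y]\cdot\Eb_p ,
\label{eq:born}
\end{equation}
where $\Eb[y]$ is the interior field excited by $\sum_\alpha y_\alpha\vb_\alpha$.

These incident fields include the regular electric multipole waves about the center of the sphere. By Mie theory, such a wave of order $n$ excites a nonzero multiple of the same wave with the interior wavenumber. Its Taylor series at the center begins with $\nabla h$, where $h$ is an arbitrary homogeneous harmonic polynomial of degree $n$.

At the center, only the electric waves of order $n=1$ contribute to $\Eb_p$. Thus $\Eb_p$ there is a nonzero multiple $\Eb_0$ of the vacuum field of the dipole. That field does not vanish, since its transverse and longitudinal factors, $1+i/(kd)-1/(kd)^2$ and $2/(kd)^2-2i/(kd)$, are nonzero. Choose $\mathbf b\in\mathbb C^3$ with $\mathbf b\cdot\mathbf b=0$ and $\mathbf b\cdot\Eb_0\ne0$, and take $h=(\mathbf b\cdot\rb)^n$, with $\rb$ measured from the center. Then $\Eb[y]\cdot\Eb_p$ vanishes at the center to order exactly $n-1$.

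The products for $n=1,2,\dots$ are thus linearly independent, and by Eq.~\eqref{eq:born} the linear map from $\varphi$ to the change of $s_p$ has infinite rank. We can therefore choose real bounded profiles $\varphi_1,\dots,\varphi_I$ such that $\partial_zs_p$ is injective on $\mathbb C^I$ at $(\omega,z)=(\omega_1,0)$. It remains injective at nearby points with real $\omega$.

\subsection{Solution of the constraints at all frequencies}

Let $r<I$ be the maximal rank of $\partial_z\Psi$ over all $(\omega,z)$, and choose a minor of size $r$ that does not vanish identically. Being holomorphic, it cannot vanish on an open set of real points. Hence there is a real point $(\omega_0,z^0)$, arbitrarily close to $(\omega_1,0)$, at which the minor is nonzero and $\partial_zs_p$ is injective. The first sphere has $z_j(\omega)=z_j^0$.

Let $\Psi'$ be the $r$ components and $z'$ the $r$ variables that enter the minor, and write $z=(z',z'')$. We set
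\begin{equation}
\mathcal A(\omega)=\partial_{z'}\Psi'(\omega,z^0),\qquad\mathcal D(\omega)=\det\mathcal A(\omega).
\end{equation}
Both are bounded on $\mathbb H$. (If $r=0$, we put $\mathcal D=1$ and omit $\xi$ below.) With a fixed real unit vector $e\in\mathbb R^{I-r}$ and a small complex parameter $\zeta$, we look for $z$ in the form
\begin{equation}
z=z^0+(\mathcal D\xi,\ \mathcal D^2\zeta e),\qquad\xi\in\mathbb C^r .
\label{eq:ansatz}
\end{equation}
Taylor's formula gives
\begin{equation}
\Psi'(\omega,z)-\Psi'(\omega,z^0)=\mathcal D\mathcal A\xi+\mathcal D^2\Theta(\omega,\xi,\zeta),
\label{eq:taylor}
\end{equation}
where
\begin{multline}
\Theta=\zeta\,\partial_{z''}\Psi'(\omega,z^0)e\\
+\int_0^1dt\,(1-t)\,\partial_z^2\Psi'(\omega,z^0+t\mathcal D\upsilon)[\upsilon,\upsilon]
\end{multline}
and $\upsilon=(\xi,\mathcal D\zeta e)$. The function $\Theta$ is holomorphic. For small $\xi$ and $\zeta$ it satisfies $|\Theta|\le C(|\zeta|+|\xi|^2)$ and $|\partial_\xi\Theta|\le C(|\zeta|+|\xi|)$, uniformly on $\mathbb H$.

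Since $\mathcal A\operatorname{adj}\mathcal A=\mathcal D$, the right-hand side of Eq.~\eqref{eq:taylor} vanishes if
\begin{equation}
\xi=-(\operatorname{adj}\mathcal A)\,\Theta(\omega,\xi,\zeta).
\end{equation}
No division by $\mathcal D$ occurs. For $|\zeta|<\zeta_0$, with $\zeta_0$ independent of $\omega$, the right-hand side is a contraction on a small ball. Its fixed point is holomorphic in $(\omega,\zeta)$ and obeys $|\xi|\le C|\zeta|$. By uniqueness, $\xi(-\omega^*,\zeta^*)=\xi(\omega,\zeta)^*$. We denote by $z(\omega,\zeta)$ the resulting vector \eqref{eq:ansatz}; it satisfies $z(\omega,0)=z^0$ and leaves $\Psi'$ unchanged.

Near $(\omega_0,z^0)$ the chosen minor is nonzero and the rank is maximal. There, the $z$ gradient of each remaining component of $\Psi$ is a linear combination of those of $\Psi'$. These components are therefore also independent of $\zeta$ along $z(\omega,\zeta)$, for $(\omega,\zeta)$ near $(\omega_0,0)$. By the identity theorem,
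\begin{equation}
\Psi(\omega,z(\omega,\zeta))=\Psi(\omega,z^0)
\label{eq:iso}
\end{equation}
for all $\omega\in\mathbb H$ and $|\zeta|<\zeta_0$.

\subsection{Change of the spectral densities}

At $\omega_0$, the far field along the curve has an expansion $s_p=\sum_{j\ge0}s^{(j)}\zeta^j$ in $\ell^2$. The vector $\partial_\zeta z(\omega_0,0)$ has the nonzero component $\mathcal D(\omega_0)^2e$, and $\partial_zs_p$ is injective, so $s^{(1)}\ne0$. The mean of $\|s_p\|^2$ over a small circle $|\zeta|=\epsilon$ is
\begin{equation}
\sum_{j\ge0}\|s^{(j)}\|^2\epsilon^{2j}>\|s^{(0)}\|^2 .
\end{equation}
Hence there are arbitrarily small $\zeta_1$ for which $\JS(\omega_0)$ exceeds that of the first sphere. We define
\begin{equation}
\zeta(\omega)=\re\zeta_1-\im\zeta_1+\frac{2\im\zeta_1}{1-i\omega/\omega_0}.
\end{equation}
This function is holomorphic and bounded by $4|\zeta_1|$ on $\mathbb H$, obeys $\zeta(-\omega^*)=\zeta(\omega)^*$, and takes the value $\zeta_1$ at $\omega_0$. The second sphere has $z(\omega)=z(\omega,\zeta(\omega))$, which meets all the requirements of Section IV\,A.

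By Eq.~\eqref{eq:iso}, the two spheres have the same quantities \eqref{eq:jets} at all frequencies. In particular they have the same sum \eqref{eq:sum}, so their medium-assisted spectral densities differ at $\omega_0$. These densities are real-analytic for $\omega>0$, because $\chi$ and $\Eb_p$ depend analytically on $\omega$ there. Their difference can therefore vanish only on a discrete set.

\end{document}
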